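\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\matL}{\mathbb{L}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The antipodal map and Davis]{The antipodal map \\ and the Davis hyperbolic four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Martelli proved that all the Seiberg-Witten invariants of the Davis hyperbolic four-manifold $\D$ vanish, by means of 864 adjunction inequalities and a long computer search. We give a short proof that needs neither. The antipodal map of the $120$-cell induces an involution of $\D$, and naturality under this involution forces each invariant to be equal to its own negative.
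\end{abstract}

\maketitle

\section*{Introduction}

A conjecture of LeBrun \cite{LeBrun} predicts that no closed hyperbolic four-manifold has a non-zero Seiberg-Witten invariant. It has been confirmed for the manifolds of \cite{AgolLin,BFS}, which are built so as to contain a separating $L$-space, and by Lin and Martelli \cite{LM} for the Davis manifold $\D$.

The Davis manifold \cite{Davis} is the result of gluing each facet of a regular hyperbolic $120$-cell to the opposite one. Ratcliffe and Tschantz \cite{RT} found that
\begin{equation}\label{homology}
H_1(\D;\matZ)\cong\matZ^{24},\qquad H_2(\D;\matZ)\cong\matZ^{72}.
\end{equation}
Being hyperbolic, $\D$ has zero signature, and hence $b^+(\D)=36$ for both orientations. The purpose of this note is to give a new proof of the main result of \cite{LM}.

\begin{thm}
For either orientation of $\D$ and for every spin$^c$ structure, the Seiberg-Witten invariant
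\[
\Lambda^*H_1(\D;\matZ)\otimes\matZ[U]\longrightarrow\matZ
\]
is identically zero, whatever the dimension of the moduli space.
\end{thm}

The proof in \cite{LM} applies the adjunction inequality to $864$ totally geodesic surfaces of genus two. An enumeration taking about a month of CPU time then shows that the spin$^c$ structures which survive have $|c_1^2|\leq 32$, so that their moduli spaces have negative expected dimension. We do not recover this numerical bound, because we never need to restrict the spin$^c$ structure.

We use instead a single symmetry, the involution $\iota$ of $\D$ induced by the map $x\mapsto -x$ of the $120$-cell. In Section \ref{involution} we check that it acts as $-1$ on $H_1$ and as $+1$ on $H_2$. It therefore fixes every spin$^c$ structure and, as $b_1=24$ is even, it preserves the homology orientation. On the other hand, $1-b_1+b^+=13$ is odd, so all the moduli spaces have odd dimension. Each invariant thus involves an odd number of classes in $H_1$, and $\iota$ changes its sign. This is the whole argument, and Section \ref{gauge} spells it out. The facts we quote are the cell structure of $\D$, the groups \eqref{homology}, and the well-definedness of the invariants.

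The involution $\iota$ is not new. Fine and Panov \cite[Section 4.1]{FP} studied its action on the cells of $\D$ and used it to construct a simply connected symplectic six-manifold with $c_1=0$. The Lemma below is essentially contained in their discussion, and we prove it for completeness. Comparing the action of a diffeomorphism on a gauge-theoretic invariant with its action on the homology orientation is an idea of Donaldson \cite{Don}, who used it to constrain the diffeomorphisms of the $K3$ surface. What we add is the observation that these two ingredients give the Theorem.

The resulting vanishing criterion makes no reference to hyperbolic geometry. It is a variant of the familiar fact, recalled in \cite[Remark 2.3]{AgolLin}, that all the invariants are zero for parity reasons when $b_1=0$ and $b^+$ is even. No result on the simple type conjecture (the subject of the recent preprint \cite{ST}) is involved. Notice in this regard that, once classes in $H_1$ are allowed, moduli spaces of positive dimension can give non-zero invariants, as happens for $K3\#(S^1\times S^3)$; see \cite{OzSz}.

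\section{An involution of the Davis hyperbolic four-manifold}\label{involution}

Here we recall the construction of $\D$ and determine how the antipodal map acts, first on cells and then on homology.

\subsection{The Davis manifold}
Let $P\subset\matH^4$ be the regular $120$-cell with dihedral angles $2\pi/5$. We center it at the origin of the Klein model, so that $P$ is also a regular Euclidean $120$-cell in $\matR^4$, with $-P=P$. Unless we say otherwise, angles and parallelism will be Euclidean. For a facet $F$, let $r_F\in O(4)$ be the reflection in the hyperplane through the origin parallel to $F$. We need the following classical properties of the $120$-cell \cite{Cox}: each $r_F$ is a symmetry of $P$, each edge lies in three pairwise adjacent facets, and the outward normals of adjacent facets make an angle of $\pi/5$.

Let $t_F$ be the hyperbolic translation that takes $F$ to $-F$ along the line through their centers. The $t_F$ generate a discrete torsion-free group $\Gamma$ with fundamental domain $P$, and $\D=\matH^4/\Gamma$. Since $t_F$ is the hyperbolic reflection in $F$ followed by $r_F$, the maps $t_F$ and $r_F$ agree on $F$. So $\D$ is the quotient of $P$ by the equivalence relation generated by
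\begin{equation}\label{gluing}
x\sim r_F(x)\qquad\text{for every facet $F$ and every $x\in F$.}
\end{equation}
The faces of $P$ descend to a cell decomposition of $\D$ with
\[
1,\quad 60,\quad 144,\quad 60,\quad 1
\]
cells in dimensions $0,\dots,4$, and each $2$-cell is the image of exactly five of the $720$ pentagons of $P$; see \cite{Davis,RT}.

\subsection{The action on cells}
The map $x\mapsto -x$ is an orientation-preserving isometry of $\matH^4$ that preserves $P$ and conjugates $t_F$ to $t_{-F}$. It therefore induces an orientation-preserving isometric involution $\iota$ of $\D$, which permutes the cells.

\begin{lemma}
The involution $\iota$ sends each $1$-cell and each $3$-cell to itself, reversing its orientation. It sends no $2$-cell to itself.
\end{lemma}

\begin{proof}
Let $F$ be a facet with center $c$, and write its points as $c+y$ with $y\perp c$. By \eqref{gluing} we have
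\[
c-y\sim r_F(c-y)=-(c+y).
\]
Hence $\iota$ acts on the corresponding $3$-cell as $y\mapsto -y$, which reverses orientation in dimension three.

If $\iota$ preserved a $2$-cell, then $x\mapsto -x$ would act as an involution on the five pentagons that lie over it, and so would preserve one of them. This pentagon, being convex, would contain the origin, which is absurd.

Finally, let $e$ be an edge. Let $F_1,F_2,F_3$ be the facets containing it, and let $W$ be the group of symmetries of $P$ generated by the reflections $r_i=r_{F_i}$. If $x\in e$ and $w\in W$, then $wx$ lies in the facet $wF_i$, whose reflection is $wr_iw^{-1}$. So \eqref{gluing} gives $wx\sim wr_ix$, and by induction on word length
\begin{equation}\label{orbit}
x\sim wx\qquad\text{for all $x\in e$ and $w\in W$.}
\end{equation}
The normals of the $F_i$ span the three-dimensional subspace $V$ orthogonal to $e$. The group $W$ fixes the line $V^\perp$ pointwise and acts on $V$ as a finite reflection group. Because the normals make angles of $\pi/5$ with each other, this action is irreducible and $r_1r_2$ has order five. The irreducible finite reflection groups in dimension three are the full symmetry groups of the tetrahedron, the cube and the icosahedron, and only the last has order divisible by five. The icosahedron is centrally symmetric, so some element of $W$ acts as $-1$ on $V$.

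The endpoints of $e$ have the same norm, so its midpoint $m$ lies in $V$. Write the points of $e$ as $m+y$ with $y\in V^\perp$. Applying \eqref{orbit} to the element just found, we get
\[
m-y\sim -m-y=-(m+y).
\]
Hence $\iota$ acts on the corresponding $1$-cell as $y\mapsto -y$.
\end{proof}

\subsection{The action on homology}
We can now read off the action on homology without computing any boundary map.

\begin{cor}
The involution $\iota$ acts as $-1$ on $H_1(\D;\matZ)$ and as $+1$ on $H_2(\D;\matZ)$.
\end{cor}

\begin{proof}
The groups \eqref{homology} are torsion-free, so we may work over $\matQ$. The rational cellular chain complex of $\D$ is the direct sum of the subcomplexes $C^+$ and $C^-$ on which $\iota$ acts as $+1$ and $-1$, and $H_*(C^\pm)$ is the $(\pm1)$-eigenspace of $\iota_*$ on $H_*(\D;\matQ)$. By the Lemma,
\[
C^+_1=C^+_3=0\qquad\text{and}\qquad \dim C^+_2=144/2=72.
\]
Thus $H_1(C^+)=0$, which is the first claim. Moreover $H_2(C^+)=C_2^+$ has dimension $72=b_2(\D)$, which is the second.
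\end{proof}

As a check, the Lefschetz number of $\iota$ is $1+24+72+24+1=122$, in agreement with its fixed points: the vertex, and the centers of the $60+60+1$ cells of dimensions $1$, $3$ and $4$.

\section{Gauge-theoretic aspects}\label{gauge}

It remains to establish the following vanishing criterion.

\begin{prop}
Let $X$ be a closed, connected, oriented smooth four-manifold such that $H_1(X;\matZ)$ is torsion-free and $b^+(X)$ is even and at least $2$. Suppose that some orientation-preserving diffeomorphism $f\colon X\to X$ acts as $-1$ on $H_1(X;\matZ)$ and as $+1$ on $H_2(X;\matZ)$. Then all the Seiberg-Witten invariants of $X$ are zero.
\end{prop}

By \eqref{homology} and the Corollary, the hypotheses hold for $X=\D$, with either orientation, and $f=\iota$. The Theorem follows.

\subsection{The invariants}
We recall the definition, for $X$ as above; see \cite{Mor,KM}, and \cite{OzSz} for the version with classes in $H_1$. Set
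\[
\mathbb{A}(X)=\Lambda^*H_1(X;\matZ)\otimes\matZ[U],
\]
where $H_1$ has degree one and $U$ has degree two. For a spin$^c$ structure $\spin$, let $\B^*(\spin)$ be the space of irreducible configurations modulo gauge. There is a universal line bundle $\matL_\spin\to X\times\B^*(\spin)$, obtained from the trivial bundle by letting a gauge transformation $u\colon X\to S^1$ act on the fibers over $x\in X$ as multiplication by $u(x)$. The slant products
\[
\mu(\gamma)=c_1(\matL_\spin)/\gamma\quad\text{for }\gamma\in H_1(X;\matZ),\qquad \mu(U)=c_1(\matL_\spin)/[\mathrm{pt}]
\]
define an isomorphism of graded rings $\mu\colon\mathbb{A}(X)\to H^*(\B^*(\spin);\matZ)$.

Given a metric $g$ and a generic self-dual two-form $\eta$, the solutions of the perturbed Seiberg-Witten equations form a closed manifold $M(\spin,g,\eta)\subset\B^*(\spin)$ of dimension
\[
d(\spin)=\frac{c_1(\spin)^2-\sigma(X)}{4}-(1-b_1+b^+).
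\]
The class $c_1(\spin)$ is characteristic, so $c_1(\spin)^2\equiv\sigma(X)\pmod 8$ and
\begin{equation}\label{parity}
d(\spin)\equiv 1+b_1+b^+\pmod 2.
\end{equation}
A \emph{homology orientation} $o$ is an orientation of $H^1(X;\matR)\oplus H^+$, where $H^+\subset H^2(X;\matR)$ is a maximal positive definite subspace; the choice of $H^+$ does not matter, since such subspaces form a contractible set. It determines an orientation of the moduli space, and $-o$ determines the opposite one. The Seiberg-Witten invariants are the integers
\[
\SW(\spin,o;a)=\langle\mu(a),[M(\spin,g,\eta)]\rangle,\qquad a\in\mathbb{A}(X).
\]
They are linear in $a$, vanish on homogeneous elements of degree other than $d(\spin)$, and change sign with $o$. The basic theorem of the subject says that, for $b^+\geq2$, they do not depend on $(g,\eta)$, but only on $o$, $a$ and the isomorphism class of $\spin$.

A standard consequence is that every orientation-preserving diffeomorphism $f$ of $X$ satisfies
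\begin{equation}\label{naturality}
\SW(f^*\spin,f^*o;a)=\SW(\spin,o;f_*a),
\end{equation}
where $f_*$ is the ring automorphism of $\mathbb{A}(X)$ that extends the action on $H_1$ and fixes $U$. As the signs matter here, let us recall why. Pulling back configurations by $f$ gives a homeomorphism $\Phi\colon\B^*(\spin)\to\B^*(f^*\spin)$. It carries $M(\spin,g,\eta)$, oriented by $o$, onto the regular moduli space $M(f^*\spin,f^*g,f^*\eta)$, oriented by $f^*o$, and we may use the latter to compute the left-hand side. From $(f^*u)(x)=u(f(x))$ we get
\[
(\id\times\Phi)^*\matL_{f^*\spin}\cong(f\times\id)^*\matL_\spin.
\]
Hence $\Phi^*\mu(a)=\mu(f_*a)$, and \eqref{naturality} follows. The pair $(g,\eta)$ is not required to be $f$-invariant, so no question of equivariant transversality arises.

\subsection{The signs}
We conclude by evaluating the two sides of \eqref{naturality}.

\begin{proof}[Proof of the Proposition]
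Fix $\spin$ and $o$. As $H_1(X;\matZ)$ is free, we have
\[
H^2(X;\matZ)=\mathrm{Hom}(H_2(X;\matZ),\matZ).
\]
This group is torsion-free, and $f^*$ acts on it as the identity. Write $f^*\spin\cong\spin+h$ with $h\in H^2(X;\matZ)$. Then $2h=f^*c_1(\spin)-c_1(\spin)=0$, so $h=0$ and $f^*\spin\cong\spin$. Furthermore, $f^*$ is $-1$ on $H^1(X;\matR)$ and $+1$ on $H^+$, so $f^*o=(-1)^{b_1}o$.

By linearity it suffices to consider $a=(\gamma_1\wedge\dots\wedge\gamma_n)\otimes U^k$ with $\gamma_i\in H_1(X;\matZ)$ and $n+2k=d(\spin)$. For such an element $f_*a=(-1)^na=(-1)^{d(\spin)}a$, and \eqref{naturality} becomes
\[
(-1)^{b_1}\,\SW(\spin,o;a)=(-1)^{d(\spin)}\,\SW(\spin,o;a).
\]
Since $b^+$ is even, \eqref{parity} shows that the two signs are opposite. The integer $\SW(\spin,o;a)$ is therefore equal to its own negative, and so it is zero.
\end{proof}

\begin{thebibliography}{BFS24}

\bibitem[AL20]{AgolLin}
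I.~Agol and F.~Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg-Witten invariants}, in: Characters in low-dimensional topology, Contemp. Math. 760, Amer. Math. Soc., 2020. arXiv:1812.06536.

\bibitem[BFS24]{BFS}
L.~Battista, L.~Ferrari and D.~Santoro, \emph{Dodecahedral $L$-spaces and hyperbolic $4$-manifolds}, Comm. Anal. Geom. 32 (2024).

\bibitem[Cox73]{Cox}
H.~S.~M. Coxeter, \emph{Regular polytopes}, third edition, Dover, 1973.

\bibitem[Dav85]{Davis}
M.~W. Davis, \emph{A hyperbolic $4$-manifold}, Proc. Amer. Math. Soc. 93 (1985), 325--328.

\bibitem[Don90]{Don}
S.~K. Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology 29 (1990), 257--315.

\bibitem[FP10]{FP}
J.~Fine and D.~Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010), 1723--1763. arXiv:0905.3237.

\bibitem[KM07]{KM}
P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

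\bibitem[LeB02]{LeBrun}
C.~LeBrun, \emph{Hyperbolic manifolds, harmonic forms, and Seiberg-Witten invariants}, Geom. Dedicata 91 (2002), 137--154.

\bibitem[LM25]{LM}
F.~Lin and B.~Martelli, \emph{Adjunction inequalities and the Davis hyperbolic four-manifold}, arXiv:2503.08536, 2025.

\bibitem[Mor96]{Mor}
J.~W. Morgan, \emph{The Seiberg-Witten equations and applications to the topology of smooth four-manifolds}, Mathematical Notes 44, Princeton University Press, 1996.

\bibitem[OS00]{OzSz}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Higher type adjunction inequalities in Seiberg-Witten theory}, J. Differential Geom. 55 (2000), 385--440.

\bibitem[RT01]{RT}
J.~G. Ratcliffe and S.~T. Tschantz, \emph{On the Davis hyperbolic $4$-manifold}, Topology Appl. 111 (2001), 327--342.

\bibitem[ST26]{ST}
\emph{The Seiberg--Witten simple type conjecture}, preprint, arXiv:2612.19395, 2026.

\end{thebibliography}

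\end{document}
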